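\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rs}{\operatorname{rowspace}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Parallel sum-rank and switching constructions\\[3pt] for constant dimension codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent{\bf Abstract:} Let $\bar A_q(n,2\delta,k)$ be the largest size of a constant dimension code (CDC) that contains a lifted MRD code. Liu, Chang and Feng enlarged the parallel $(4\delta,2\delta,2\delta)_q$-CDC by about $q^{\delta^2/2+\delta}$ codewords, and later work added about $q^{\delta^2/2+2\delta}$. The upper bound of Etzion and Silberstein leaves room for about $q^{\delta^2+\delta}$. For every $q\geq3$ we add more than $q^{\delta^2+\delta}$ codewords, which is asymptotically best possible as $q\to\infty$. For $\delta=2$ we give up the lifted MRD code and exceed the Etzion--Silberstein bound by $q^7+q^6+q^5$ for every prime power $q$. In particular, $A_2(8,4,4)\geq5021$. We also generalize the parallel construction for all $n\geq 2k$, and use this to determine $\bar A_q(n,2\delta,2\delta-1)$ for all $q$, $\delta\geq2$ and $n\geq4\delta-2$.

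\vskip12pt

\noindent{\bf Keywords}: constant dimension code, lifted MRD code, parallel construction, sum-rank metric code, bilinear form.

\section{Introduction}

Constant dimension codes are the error-correcting codes of random network coding in the model of K\"otter and Kschischang \cite{kk}. The basic question about them is how large they can be.

Let $q$ be a prime power. A subspace of dimension $k$ is called a {\em $k$-subspace}, and two subspaces are {\em disjoint} if they meet in $\{0\}$. The number of $k$-subspaces of $\F_q^n$ is
$$\gb{n}{k}=\prod_{i=0}^{k-1}\frac{q^{n-i}-1}{q^{k-i}-1}.$$
The {\em subspace distance} of two $k$-subspaces is $d_S(U,U')=2k-2\dim(U\cap U')$. An $(n,M,2\delta,k)_q$ {\em constant dimension code} (CDC) is a set of $M$ $k$-subspaces of $\F_q^n$ with pairwise distance at least $2\delta$. Equivalently, distinct codewords meet in dimension at most $k-\delta$. We omit $M$ when it is not needed, and write $A_q(n,2\delta,k)$ for its largest possible value.

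For the codes to be constructed we assume $n\geq2k\geq2\delta$. Throughout the paper we put
$$m=n-k,\qquad T=\F_q^k\times\{0\},\qquad S=\{0\}\times\F_q^m,$$
so that $\F_q^n=T\oplus S$. Matrices act on row vectors.

\subsection{Lifted maximum rank distance codes}

Let $k\leq m$. An MRD$[k\times m,\delta]_q$ code is an $\F_q$-subspace of $\F_q^{k\times m}$ of dimension $m(k-\delta+1)$ whose nonzero elements have rank at least $\delta$. Such codes exist for all parameters \cite{d,g}. If $\mathcal D$ is one of them, then the {\em lifted MRD code} $\{\rs(I_k\mid D):D\in\mathcal D\}$ is an $(n,q^{m(k-\delta+1)},2\delta,k)_q$-CDC \cite{skk}. Its codewords are disjoint from $S$. Let $\bar A_q(n,2\delta,k)$ be the largest size of an $(n,2\delta,k)_q$-CDC that contains a lifted MRD code.

\begin{theorem}[Etzion and Silberstein \cite{es13}; see also {\cite[Theorem 1]{h}}]\label{thm:ES}
Let $n\geq4\delta$ and $m=n-2\delta$. Then
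$$\bar A_q(n,2\delta,2\delta)\leq q^{m(\delta+1)}+(q^m+q^{m-\delta})\gb{m}{\delta}+A_q(m,2\delta,2\delta).$$
\end{theorem}

For $n=4\delta$ we denote this bound by $\Lambda_q(\delta)$. The parallel construction of Xu and Chen \cite{xc}, with the zero matrix included, gives a $(4\delta,\lambda_q(\delta),2\delta,2\delta)_q$-CDC. Here
\begin{align*}
\lambda_q(\delta)&=q^{2\delta(\delta+1)}+(q^{2\delta}-1)\gb{2\delta}{\delta}+1,\\
\Lambda_q(\delta)&=q^{2\delta(\delta+1)}+(q^{2\delta}+q^\delta)\gb{2\delta}{\delta}+1.
\end{align*}
The difference $(q^\delta+1)\gb{2\delta}{\delta}$ has order $q^{\delta^2+\delta}$. Liu, Chang and Feng combined the parallel construction with the multilevel construction of \cite{es09} and filled a part of this gap.

\begin{theorem}[Liu, Chang and Feng \cite{lcf}]\label{thm:LCF}
For $\delta\geq2$,
$$\bar A_q(4\delta,2\delta,2\delta)\geq\lambda_q(\delta)+q^{(\lfloor\delta/2\rfloor+1)\delta}+q^\delta.$$
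For $\delta\geq3$ the ratio of this bound to $\Lambda_q(\delta)$ exceeds $0.99926$.
\end{theorem}

Cossidente, Kurz, Marino and Pavese \cite{ckmp} raised the leading added term to $q^{(\lfloor\delta/2\rfloor+2)\delta}$. The later refinements known to us, such as \cite{lcwt,k-inter}, affect only smaller terms.

For $\delta=2$ the bound $\Lambda_q(2)=q^{12}+q^2(q^2+1)^2(q^2+q+1)+1$ is attained \cite{es13}; see also \cite{cp}. As far as we know, it has remained the best lower bound on $A_q(8,4,4)$ for every $q\geq3$. For $q=2$, computer searches have improved $\Lambda_2(2)=4797$ to $4801$ \cite{bow} and then to $4802$ (see \cite{k-survey}). Further constructions and bounds can be found in \cite{hkkw,k-survey}.

\subsection{Our contribution}

Section 2 gives a version of the parallel construction that describes codewords by equations instead of generators (Construction \ref{con:kernel}). For $n=2k$ it is the parallel construction, and for $n>2k$ it uses larger matrices. It yields a lower bound for all $k\geq2\delta$ (Theorem \ref{thm:general}) and the exact value
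$$\bar A_q(n,2\delta,2\delta-1)=q^{m\delta}+\gb{m}{\delta}$$
for all $q$, $\delta\geq2$ and $n\geq4\delta-2$ (Theorem \ref{thm:exact}).

Section 3 replaces the multilevel part of \cite{lcf} by sum-rank metric codes (Construction \ref{con:sumrank}). For $q\geq3$ and $\delta\geq2$ we obtain
$$\bar A_q(4\delta,2\delta,2\delta)\geq\lambda_q(\delta)+q^{\delta(\delta+1)}+(q^\delta-1)\sum_{i=0}^{\delta}\gb{\delta}{i}^2+1$$
(Theorem \ref{thm:main}). The exponent $\delta(\delta+1)$ and its coefficient $1$ agree with the upper bound. We also improve the binary case $\delta=3$, and with it the constant $0.99926$. We do not decide whether $\Lambda_q(\delta)$ is attained for $\delta\geq3$. We do prove that no extension of the parallel code attains it, and that for $q\geq3$ our extension is asymptotically the largest one (Theorem \ref{thm:limit}).

Section 4 treats $\delta=2$, where no further progress is possible as long as a lifted MRD code is kept. We exchange a part of that code for a larger set of subspaces and prove
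$$A_q(8,4,4)\geq\Lambda_q(2)+q^7+q^6+q^5$$
for every prime power $q$ (Theorem \ref{thm:switch}). It follows that no optimal $(n,4,4)_q$-CDC contains a lifted MRD code when $n=8$ or $n\geq12$ (Corollary \ref{cor:notopt}). Numerical values are listed in Appendix \ref{app:B}.

\section{Kernel construction}

\subsection{Preliminaries}

The following facts are standard (cf.\ \cite{es13,h}).

\begin{lemma}\label{lem:basic}
Let $U,U'$ be $k$-subspaces of $\F_q^n$, and let $\mathcal D$ be an MRD$[k\times m,\delta]_q$ code.
\begin{itemize}
\item[$(1)$] If some subspace $X$ satisfies $\dim(U\cap X)\geq\delta$ and $U'\cap X=\{0\}$, then $d_S(U,U')\geq2\delta$.
\item[$(2)$] If $W$ is a $(k-\delta+1)$-subspace of $\F_q^k$, then every linear map $W\to\F_q^m$ is the restriction of exactly one element of $\mathcal D$.
\item[$(3)$] $U$ has distance at least $2\delta$ from every codeword of the lifting of $\mathcal D$ if and only if $\dim(U\cap S)\geq\delta$.
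\end{itemize}
\end{lemma}

\begin{proof}
(1) The subspaces $U\cap U'$ and $U\cap X$ of $U$ are disjoint, so $\dim(U\cap U')\leq k-\delta$.

(2) A matrix that vanishes on $W$ has rank less than $\delta$. Hence restriction to $W$ is injective on $\mathcal D$. There are $q^{m(k-\delta+1)}=|\mathcal D|$ linear maps $W\to\F_q^m$, so it is bijective.

(3) Sufficiency follows from (1). If $\dim(U\cap S)<\delta$, then $U$ contains a $(k-\delta+1)$-subspace disjoint from $S$. This subspace is the graph of a linear map as in (2), so it lies in a lifted codeword.
\end{proof}

Following \cite{lcf}, an $(m\times m,M,d,[0,t])_q$ {\em rank metric code with given ranks} (GRMC) is a set of $M$ matrices in $\F_q^{m\times m}$, each of rank at most $t$, whose pairwise differences have rank at least $d$.

A {\em $q$-polynomial} of $q$-degree $r$ is a polynomial $f(x)=\sum_{i=0}^rf_ix^{q^i}$ with $f_r\neq0$. It acts $\F_q$-linearly, and its roots form an $\F_q$-space of dimension at most $r$. For a $\delta$-subspace $A$ of $\F_{q^m}$, the {\em subspace polynomial} $P_A(x)=\prod_{a\in A}(x-a)$ is a monic $q$-polynomial of $q$-degree $\delta$ with root space $A$. We identify $q$-polynomials over $\F_{q^m}$ with $m\times m$ matrices by fixing a basis.

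\subsection{Generalization of the parallel construction}

\begin{construction}[Kernel construction]\label{con:kernel}
Let $n\geq2k\geq2\delta$, and let $\mathcal D$ be an $(m\times m,M,m-k+\delta,[0,m-\delta])_q$-GRMC. Put $M'=M-1+A_q(m,2\delta,k)$ if $\mathcal D$ contains the zero matrix, and $M'=M$ otherwise. Then there exists an $(n,q^{m(k-\delta+1)}+M',2\delta,k)_q$-CDC which consists of a lifted MRD code and of $M'$ codewords disjoint from $T$.
\end{construction}

\begin{proof}
Fix an injective linear map $\iota:\F_q^k\to\F_q^m$. For $D\in\mathcal D$ let
$$\Gamma_D=\{(x,y)\in\F_q^k\times\F_q^m:\iota(x)=yD\}.$$
This subspace is defined by $m$ linear equations, so $\dim\Gamma_D\geq k$. Since $\iota$ is injective, $\Gamma_D$ is disjoint from $T$. Moreover, $\Gamma_D\cap S=\{0\}\times\ker D$ has dimension at least $\delta$. For distinct $D,D'\in\mathcal D$, the map $(x,y)\mapsto y$ embeds $\Gamma_D\cap\Gamma_{D'}$ in $\ker(D-D')$. Therefore
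$$\dim(\Gamma_D\cap\Gamma_{D'})\leq m-(m-k+\delta)=k-\delta.$$

For each nonzero $D\in\mathcal D$, choose a $k$-subspace of $\Gamma_D$ that contains a $\delta$-subspace of $\Gamma_D\cap S$. If the zero matrix belongs to $\mathcal D$, then its space $\Gamma_D$ is $S$, and we choose an optimal $(m,2\delta,k)_q$-CDC inside $S$. The $M'$ chosen subspaces have pairwise distance at least $2\delta$. By Lemma \ref{lem:basic}(3), they can be added to a lifted MRD code.
\end{proof}

When $m=k$ and $\iota$ is the identity, $\Gamma_D=\rs(D\mid I_k)$, and we recover the parallel construction of \cite{xc,lcf}. When $m>k$, the construction in \cite{lcf} uses $k\times m$ matrices, whereas ours uses $m\times m$ matrices.

\begin{theorem}\label{thm:general}
Let $n\geq2k$ and $k\geq2\delta$. Then
$$\bar A_q(n,2\delta,k)\geq q^{m(k-\delta+1)}+\sum_{i=m-k+\delta}^{m-\delta}a_i+A_q(m,2\delta,k),$$
where $a_i$ is the number of codewords of rank $i$ in an MRD$[m\times m,m-k+\delta]_q$ code. In particular, for $k=2\delta$,
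\begin{equation}\label{eq:k2d}
\bar A_q(n,2\delta,2\delta)\geq q^{m(\delta+1)}+(q^m-1)\gb{m}{\delta}+A_q(m,2\delta,2\delta).
\end{equation}
\end{theorem}

\begin{proof}
Apply Construction \ref{con:kernel} to the codewords of rank at most $m-\delta$ in the MRD code. For $k=2\delta$, take the MRD code of all $q$-polynomials over $\F_{q^m}$ of $q$-degree at most $\delta$. Its codewords of rank $m-\delta$ are the polynomials $cP_A$ with $c\in\F_{q^m}^*$ and $\dim A=\delta$.
\end{proof}

The numbers $a_i$ are given by Delsarte's formula \cite{d}. For $k=2\delta$, the parallel construction from an MRD$[k\times m,\delta]_q$ code adds $(q^m-1)\gb{2\delta}{\delta}+1$ codewords. In \eqref{eq:k2d} the factor $\gb{2\delta}{\delta}$ is replaced by $\gb{m}{\delta}$, which is the factor that occurs in Theorem \ref{thm:ES}. For example, \eqref{eq:k2d} gives $\bar A_3(15,6,6)\geq150107988920315118$, compared with $150102543990846750$ in \cite[Table 1]{lcf}.

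For $k=2\delta-1$ the construction is optimal.

\begin{theorem}\label{thm:exact}
Let $\delta\geq2$, $k=2\delta-1$ and $n\geq2k$. Then, for every prime power $q$,
$$\bar A_q(n,2\delta,k)=q^{(n-k)\delta}+\gb{n-k}{\delta}.$$
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the set of subspace polynomials $P_A$, where $A$ runs over the $\delta$-subspaces of $\F_{q^m}$. Each of them has rank $m-\delta$. They are monic, so the difference of two of them has $q$-degree at most $\delta-1$, and hence rank at least $m-\delta+1=m-k+\delta$. Construction \ref{con:kernel} now gives the lower bound.

For the upper bound, consider a CDC that contains a lifted MRD code. By Lemma \ref{lem:basic}(3), every further codeword contains a $\delta$-subspace of $S$. Two codewords meet in dimension at most $\delta-1$, so each of these $\delta$-subspaces is used at most once.
\end{proof}

\begin{remark}\rm
The upper bound in Theorem \ref{thm:exact} is a case of \cite[Theorem 1]{h}. The set $\mathcal D$ is an optimal constant-rank code with parameters known from Gadouleau and Yan \cite{gy}, and for $n=2k$ the theorem already follows from \cite{gy,lcf}. The case $k=3$ is treated in \cite{es13,k-note}. Whether the bound of \cite{h} for $k<2\delta$ can be attained when $\delta\leq k-2$ is asked in \cite[Section 4.1]{ckmp}. Theorem \ref{thm:exact} gives a positive answer for $k=2\delta-1$ and all lengths. Related optimal codes, obtained from direct sums and graph colourings, appear in \cite{ant}.
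\end{remark}

\section{Parallel sum-rank construction}

In this section $k=2\delta$. We add codewords of the form $B\oplus A$, where $B\subseteq T$ and $A\subseteq S$ are $\delta$-subspaces. We call such subspaces {\em split}. Split codewords were used for the same purpose in \cite{ckmp}, and sum-rank metric codes occur in this context in \cite{k-survey}. The gain here comes from the choice of the sum-rank metric codes.

\subsection{Sum-rank metric codes}

The {\em sum-rank weight} of a pair $(X,Y)$ of $\delta\times\delta$ matrices over $\F_q$ is $\rank X+\rank Y$. A set of such pairs will be called a {\em $\delta$-code} if the difference of any two distinct elements has weight at least $\delta$.

The first lemma describes a linearized Reed--Solomon code in the sense of Mart\'inez-Pe\~nas \cite{mp}. We include a direct proof.

\begin{lemma}\label{lem:lrs}
Let $q\geq3$. There exists a $\delta$-code with $q^{\delta(\delta+1)}$ elements, of which at least $1+(q^\delta-1)\sum_{i=0}^\delta\gb{\delta}{i}^2$ have weight at most $\delta$.
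\end{lemma}

\begin{proof}
Let $F=\F_{q^\delta}$. Since $q\geq3$, the map $z\mapsto z^{q-1}$ on $F^*$ is not injective, so some $\gamma\in F^*$ is not in its image. Choose $\theta$ in the algebraic closure with $\theta^{q-1}=\gamma$. Then $\theta\notin F$, so $F\cap\theta F=\{0\}$. Also $\theta^{q^i}=\theta\gamma^{(q^i-1)/(q-1)}\in\theta F$ for all $i\geq0$.

It follows that every $f=\sum_{i=0}^\delta f_ix^{q^i}$ with coefficients in $F$ maps $F$ into $F$ and $\theta F$ into $\theta F$. Let $X_f$ and $Y_f$ be the matrices of these two maps in fixed bases. If $f\neq0$, then $\ker X_f\oplus\ker Y_f$ lies in the root space of $f$, and so
\begin{equation}\label{eq:lrs}
\dim\ker X_f+\dim\ker Y_f\leq\delta.
\end{equation}
Thus the pairs $(X_f,Y_f)$ form a linear $\delta$-code with $|F|^{\delta+1}=q^{\delta(\delta+1)}$ elements.

Now take $\F_q$-subspaces $D_1\subseteq F$ and $D_2\subseteq\theta F$ with $\dim D_1+\dim D_2=\delta$. Requiring $f$ to vanish on both imposes $\delta$ homogeneous $F$-linear equations on $f_0,\ldots,f_\delta$. So there are at least $q^\delta-1$ nonzero solutions. By \eqref{eq:lrs}, each of them has kernels exactly $D_1$ and $D_2$, and hence weight $\delta$. There are $\sum_i\gb{\delta}{i}^2$ pairs $(D_1,D_2)$. Counting the zero word as well gives the result.
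\end{proof}

For $q=2$ the element $\gamma$ does not exist. When $\delta=3$ we use an additive shift in its place.

\begin{lemma}\label{lem:binary}
Let $q=2$. There exist a $3$-code with $1024$ elements and a $3$-code with $126$ elements of weight at most $3$.
\end{lemma}

\begin{proof}
Let $H$ be a $3$-dimensional $\F_2$-subspace of $\F_{16}$ and let $h\in\F_{16}\setminus H$. Identify $\F_2^{3\times3}$ with $H\otimes_{\F_2}H$. Define an $\F_2$-linear map $\Sigma$ from pairs of matrices to $\F_{16}^2$ by
$$\Sigma(a\otimes b,0)=(ab,\,ab^2),\qquad \Sigma(0,a\otimes b)=(ab,\,ab^2+hab).$$
The words of weight one are those displayed, with $a,b\neq0$. Their images have nonzero first coordinate, and the ratio of the second coordinate to the first is $b$ or $b+h$, respectively. As $h\notin H$, this ratio determines the block and the element $b$. The first coordinate then determines $a$. So the words of weight one have distinct nonzero images, and $\ker\Sigma$ contains no word of weight $1$ or $2$. Hence $\ker\Sigma$ contains a linear $3$-code $\mathcal E$ of dimension $18-8=10$.

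There are $1,49,294,168$ binary $3\times3$ matrices of rank $0,1,2,3$. Therefore $1+98+2989+29148=32236$ pairs have weight at most $3$. One of the $256$ cosets of $\mathcal E$ contains at least $126$ of them, and every coset is a $3$-code.
\end{proof}

\subsection{Combination with the kernel construction}

\begin{construction}\label{con:sumrank}
Let $n\geq4\delta$ and $m=n-2\delta$. Let $\mathcal E$ and $\mathcal E'$ be $\delta$-codes, where every element of $\mathcal E'$ has weight at most $\delta$. Then there exists an $(n,2\delta,2\delta)_q$-CDC of size
$$q^{m(\delta+1)}+(q^m-1)\gb{m}{\delta}+A_q(m,2\delta,2\delta)+|\mathcal E|+|\mathcal E'|$$
which contains a lifted MRD code.
\end{construction}

\begin{proof}
Start with the code that gives \eqref{eq:k2d}. Each of its codewords is disjoint from $S$ or from $T$. A split subspace meets both $S$ and $T$ in dimension $\delta$. By Lemma \ref{lem:basic}(1), it has distance at least $2\delta$ from every one of these codewords.

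Identify each of $T$ and a fixed $2\delta$-subspace of $S$ with $\F_q^{2\delta}$. Add the split subspaces
\begin{align*}
&\rs(I_\delta\mid X)\oplus\rs(I_\delta\mid Y),&&(X,Y)\in\mathcal E,\\
&\rs(X'\mid I_\delta)\oplus\rs(Y'\mid I_\delta),&&(X',Y')\in\mathcal E'.
\end{align*}
The intersection of two split subspaces is the direct sum of the intersections of their components. So two subspaces from the same family, coming from distinct pairs $(X_1,Y_1)$ and $(X_2,Y_2)$, meet in dimension
$$2\delta-\rank(X_1-X_2)-\rank(Y_1-Y_2)\leq\delta.$$
A vector of $\rs(I_\delta\mid X)\cap\rs(X'\mid I_\delta)$ is determined by its first $\delta$ coordinates, and these form a vector of $\rs(X')$. The same holds for $Y$ and $Y'$. Hence two subspaces from different families meet in dimension at most $\rank X'+\rank Y'\leq\delta$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $q\geq3$ and $\delta\geq2$. Then
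$$\bar A_q(4\delta,2\delta,2\delta)\geq\lambda_q(\delta)+q^{\delta(\delta+1)}+(q^\delta-1)\sum_{i=0}^\delta\gb{\delta}{i}^2+1.$$
Moreover, $\bar A_2(12,6,6)\geq16866252$.
\end{theorem}

\begin{proof}
Apply Construction \ref{con:sumrank} with $n=4\delta$ to the codes of Lemma \ref{lem:lrs}, taking for $\mathcal E'$ the words of weight at most $\delta$. In the binary case use Lemma \ref{lem:binary} and $\lambda_2(3)=16865102$.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $\delta\geq3$. If $q\geq3$, then
$$0\leq\Lambda_q(\delta)-\bar A_q(4\delta,2\delta,2\delta)<3q^{\delta^2+\delta-1},$$
and consequently
$$\bar A_q(4\delta,2\delta,2\delta)=\lambda_q(\delta)+\bigl(1+O(q^{-1})\bigr)q^{\delta(\delta+1)}$$
with an absolute implied constant. For every prime power $q$, we have $\bar A_q(4\delta,2\delta,2\delta)/\Lambda_q(\delta)>0.99932$.
\end{corollary}

The calculation is given in Appendix \ref{app:A}.

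\subsection{Extensions of the parallel code}

Let $n=4\delta$, and let $\mathcal D_1,\mathcal D_2$ be MRD$[2\delta\times2\delta,\delta]_q$ codes. The {\em parallel code} is
$$\mathcal P=\{\rs(I_{2\delta}\mid D):D\in\mathcal D_1\}\cup\{\rs(D\mid I_{2\delta}):D\in\mathcal D_2,\ \rank D\leq\delta\}.$$
It has $\lambda_q(\delta)$ codewords, one of which is $S$. Theorems \ref{thm:LCF} and \ref{thm:main} both come from extensions of $\mathcal P$. The next theorem shows how far such extensions can go.

\begin{theorem}\label{thm:limit}
Let $\delta\geq3$, and let $\mathcal C$ be a $(4\delta,2\delta,2\delta)_q$-CDC containing $\mathcal P$. Then every codeword of $\mathcal C\setminus\mathcal P$ is split. Furthermore, $|\mathcal C|<\Lambda_q(\delta)$ and
$$|\mathcal C|<\lambda_q(\delta)+q^{\delta(\delta+1)}\bigl(1-2q^{-\lceil\delta/2\rceil}\bigr)^{-2}.$$
\end{theorem}

\begin{proof}
Let $U\in\mathcal C\setminus\mathcal P$ and write $U\cap S=\{0\}\times A$. Lemma \ref{lem:basic}(3) gives $\dim A\geq\delta$, and equality holds because $S\in\mathcal P$. Suppose that $U$ contains a vector $(x,y)$ with $y\notin A$. By Lemma \ref{lem:basic}(2), some $D\in\mathcal D_2$ vanishes on $A$ and satisfies $yD=x$. Then $\rank D\leq\delta$, and the codeword $\rs(D\mid I_{2\delta})$ of $\mathcal P$ contains $\{0\}\times A$ and $(x,y)$. It therefore meets $U$ in dimension at least $\delta+1$, a contradiction. Hence $U=(U\cap T)\oplus(U\cap S)$ is split.

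Let $i,j\geq1$ with $i+j=\delta+1$. The sum of an $i$-subspace of $T$ and a $j$-subspace of $S$ lies in at most one codeword. Counting these sums gives
$$|\mathcal C\setminus\mathcal P|\leq N(i,j):=\frac{\gb{2\delta}{i}\gb{2\delta}{j}}{\gb{\delta}{i}\gb{\delta}{j}}=\prod_{t=0}^{i-1}r_t\prod_{t=0}^{j-1}r_t,\qquad r_t=\frac{q^{2\delta-t}-1}{q^{\delta-t}-1}.$$
The numbers $r_t=q^\delta+(q^\delta-1)/(q^{\delta-t}-1)$ increase strictly with $t$. Since $\delta\geq3$, we get
$$N(\delta-1,2)<N(\delta,1)=(q^\delta+1)\gb{2\delta}{\delta}=\Lambda_q(\delta)-\lambda_q(\delta).$$
This proves $|\mathcal C|<\Lambda_q(\delta)$.

Finally take $i=\lfloor\delta/2\rfloor+1$ and $j=\lceil\delta/2\rceil$. Every index $t$ that occurs then satisfies $\delta-t\geq\lceil\delta/2\rceil$. From $r_t<q^\delta/(1-q^{-(\delta-t)})$ we obtain
$$N(i,j)<q^{\delta(\delta+1)}\prod_{s\geq\lceil\delta/2\rceil}(1-q^{-s})^{-2}\leq q^{\delta(\delta+1)}\bigl(1-2q^{-\lceil\delta/2\rceil}\bigr)^{-2}.\qedhere$$
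\end{proof}

So for $q\geq3$, the number of codewords added in Theorem \ref{thm:main} is within a factor $1+O(q^{-\lceil\delta/2\rceil})$ of the maximum over all extensions of $\mathcal P$. This factor tends to $1$ as either $q$ or $\delta$ grows.

\section{Switching construction}

In this section $n=8$, $k=4$ and $\delta=2$. Removing codewords from a lifted Gabidulin code to make room for more is the expurgation--augmentation idea, developed for $k=3$ in \cite{hkk,ahl}. We also use the fact that a suitable Gabidulin code contains all alternating matrices, which was exploited by Cossidente and Pavese \cite{cp}. The codewords coming from a parallelism are those of Etzion and Silberstein \cite{es13}, with some of them shifted.

\subsection{Bilinear forms}

Let $E=\F_{q^4}$, viewed as a vector space over $\F_q$, and let $E^\vee$ be its dual space. Our ambient space is $E\times E^\vee$. For subspaces $B,C\subseteq E$ of the same dimension and a bilinear form $\phi:B\times C\to\F_q$, put
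$$U(B,C,\phi)=\{(x,\ell)\in B\times E^\vee:\ell(y)=\phi(x,y)\text{ for all }y\in C\}.$$
This is a subspace of dimension $\dim B+(4-\dim C)=4$.

\begin{lemma}\label{lem:int}
Let $r$ be the rank of $\phi-\phi'$ on $(B\cap B')\times(C\cap C')$. Then
$$\dim\bigl(U(B,C,\phi)\cap U(B',C',\phi')\bigr)=\dim(B\cap B')+4-\dim(C+C')-r.$$
\end{lemma}

\begin{proof}
A vector $x\in B\cap B'$ is the first coordinate of a common vector if and only if $\phi(x,\cdot)$ and $\phi'(x,\cdot)$ agree on $C\cap C'$. These $x$ form a space of dimension $\dim(B\cap B')-r$. For each of them, $\ell$ is prescribed on $C+C'$ and is otherwise free.
\end{proof}

Let $\Tr:E\to\F_q$ and $\tr:\F_{q^2}\to\F_q$ be the trace maps. Let $\mathcal G$ be the space of bilinear forms
$$\beta(x,y)=\Tr\bigl((f_1x^q+f_2x^{q^2}+f_3x^{q^3})\,y\bigr),\qquad f_1,f_2,f_3\in E.$$
The polynomial in the inner brackets is the $q$-th power of a $q$-polynomial of $q$-degree at most $2$. So if it is nonzero, then $\beta$ has rank at least $2$. Thus $|\mathcal G|=q^{12}$, and $\mathcal G$ is an MRD$[4\times4,2]_q$ code.

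Let $\mathcal R\subseteq\mathcal G$ be the subspace defined by $f_3=-f_1^{q^3}$. It has $q^8$ elements. For a subspace $X\subseteq E$, let $\mathcal R_X$ be the space of restrictions to $X\times X$ of the forms in $\mathcal R$. For $b\in\F_{q^2}$ put $Q_b(x)=\tr(bx^{q^2+1})$.

\begin{lemma}\label{lem:R}
\begin{itemize}
\item[$(1)$] For $b\neq0$, the form $Q_b$ does not vanish identically on any $2$-subspace of $E$. The forms $Q_b$ have no common nonzero zero.
\item[$(2)$] The quadratic forms $\beta(x,x)$ with $\beta\in\mathcal R$ are exactly the forms $Q_b$, and $\mathcal R$ contains every alternating form on $E$.
\item[$(3)$] If $\dim X=s\geq2$, then $\mathcal R_X$ contains every alternating form on $X$, and $\dim\mathcal R_X=\binom s2+2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose that $Q_b$ vanishes on $\langle x,xt\rangle$, where $x\neq0$ and $t\notin\F_q$. Put $c=bx^{q^2+1}\neq0$. Evaluating at $x$, $xt$ and $x(1+t)$ gives
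$$\tr(c)=\tr(ct^{q^2+1})=\tr\bigl(c(t+t^{q^2})\bigr)=0.$$
The kernel of $z\mapsto\tr(cz)$ on $\F_{q^2}$ is one-dimensional and contains $1$, so it is $\F_q$. Hence $t^{q^2+1}$ and $t+t^{q^2}$ lie in $\F_q$. Then $t$ is a root of a quadratic polynomial over $\F_q$, so $t\in\F_{q^2}$, and therefore $t^2\in\F_q$ and $2t\in\F_q$. In either characteristic this forces $t\in\F_q$, a contradiction. The second assertion holds because the trace form is nondegenerate.

(2) We have $\Tr(f_3x^{q^3+1})=\Tr(f_3^qx^{q+1})$, and $f_3^q=-f_1$ on $\mathcal R$. So for $\beta\in\mathcal R$,
$$\beta(x,x)=\Tr(f_2x^{q^2+1})=Q_b(x),\qquad b=f_2+f_2^{q^2}.$$
Every $b\in\F_{q^2}$ occurs. The $q^6$ forms in $\mathcal R$ with $b=0$ are alternating, and there are only $q^6$ alternating forms on $E$.

(3) Every alternating form on $X$ extends to one on $E$, so it lies in $\mathcal R_X$. These forms are the kernel of the linear map that sends $\psi\in\mathcal R_X$ to the quadratic form $\psi(x,x)$. The image of this map is $\{Q_b|_X:b\in\F_{q^2}\}$, which has dimension $2$ by (1).
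\end{proof}

\begin{lemma}\label{lem:Z}
Let $Z$ be a $3$-subspace of $E$.
\begin{itemize}
\item[$(1)$] Every nonzero form in $\mathcal R_Z$ has rank at least $2$.
\item[$(2)$] If $\beta\in\mathcal G$ and $\beta|_{Z\times Z}\in\mathcal R_Z$, then $\beta\in\mathcal R$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $\psi\in\mathcal R_Z$ has rank one, then $\psi(x,x)$ vanishes on the left kernel of $\psi$, which is a $2$-subspace. By Lemma \ref{lem:R}(1) and (2), $\psi$ is alternating. But an alternating form has even rank.

(2) After subtracting an element of $\mathcal R$, we may assume that $\beta$ vanishes on $Z\times Z$. Take $e\in E\setminus Z$. Let $\alpha$ be the alternating form on $E$ that vanishes on $Z\times Z$ and satisfies $\alpha(z,e)=\beta(z,e)$ for $z\in Z$. Then $\alpha\in\mathcal R$. The form $\beta-\alpha\in\mathcal G$ vanishes on $Z\times E$, so it has rank at most one. Hence $\beta=\alpha$.
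\end{proof}

\begin{lemma}\label{lem:B}
Let $B$ be a $2$-subspace of $E$. There is a set of $q^2$ bilinear forms on $B\times B$, none of which lies in $\mathcal R_B$, whose pairwise differences have rank $2$.
\end{lemma}

\begin{proof}
Represent forms on $B$ by $2\times2$ matrices. By Lemma \ref{lem:R}(3), $\mathcal R_B$ is a hyperplane, say
$$\mathcal R_B=\{M:\operatorname{trace}(NM)=0\},\qquad N\neq O.$$
It contains the alternating matrices, so $N$ is symmetric. If $N$ had rank one, then it would be a multiple of $v^tv$ for some row vector $v\neq0$. In that case $vMv^t=0$ for all $M\in\mathcal R_B$, which contradicts the second assertion of Lemma \ref{lem:R}(1). So $N$ is invertible.

Choose $a,c\in\F_q$ such that $z^2+az+c$ is irreducible over $\F_q$, and let
$$\Phi=\left\{N^{-1}\begin{pmatrix}s&t\\ as+ct&-s\end{pmatrix}:s,t\in\F_q\right\}.$$
This is a $2$-dimensional subspace of $\mathcal R_B$. Its nonzero elements are invertible, since the second factor has determinant $-(s^2+ast+ct^2)$. Any coset $M_0+\Phi$ with $M_0\notin\mathcal R_B$ has the required properties.
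\end{proof}

\subsection{The construction}

A {\em spread} of $E$ is a set of $q^2+1$ pairwise disjoint $2$-subspaces. A {\em parallelism} is a partition of the set of all $2$-subspaces of $E$ into $q^2+q+1$ spreads. Parallelisms of $\F_q^4$ exist for every prime power $q$ \cite{b,den}.

\begin{construction}[Switching construction]\label{con:switch}
Fix a parallelism of $E$. For each ordered pair $(B,C)$ of $2$-subspaces in the same spread, let $\Phi_{B,C}$ be a set of $q^2$ bilinear forms on $B\times C$ whose pairwise differences have rank $2$. For $B\neq C$ take any MRD$[2\times2,2]_q$ code, and for $B=C$ take the set from Lemma $\ref{lem:B}$. Put
\begin{align*}
\mathcal C_4&=\{U(E,E,\beta):\beta\in\mathcal G\setminus\mathcal R\},\\
\mathcal C_3&=\{U(Z,Z,\psi):\dim Z=3,\ \psi\in\mathcal R_Z\},\\
\mathcal C_2&=\{U(B,C,\phi):B,C\text{ in the same spread},\ \phi\in\Phi_{B,C}\},\\
\mathcal C_0&=\{U(\{0\},\{0\},0)\}.
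\end{align*}
Then $\mathcal C_4\cup\mathcal C_3\cup\mathcal C_2\cup\mathcal C_0$ is an $(8,\Lambda_q(2)+q^7+q^6+q^5,4,4)_q$-CDC.
\end{construction}

\begin{proof}
Take two distinct triples from the lists above, and let $d$ be the dimension of the intersection of the corresponding subspaces. We use Lemma \ref{lem:int}, with its notation $r$, to show that $d\leq2$. In particular, distinct triples give distinct subspaces.

\underline{Case 1.} One triple is $(E,E,\beta)$. If the other one also belongs to $\mathcal C_4$, then $d=4-r\leq2$ because $\mathcal G$ has minimum rank $2$. If the other one is $(Z,Z,\psi)$, then $d=3-r$. Since $\beta\notin\mathcal R$, Lemma \ref{lem:Z}(2) gives $r\geq1$. If the other one belongs to $\mathcal C_2$ or $\mathcal C_0$, then $d$ is at most the dimension of its first subspace, so $d\leq2$.

\underline{Case 2.} The triples are $(Z,Z,\psi)$ and $(Z',Z',\psi')$. If $Z\neq Z'$, then $d=2-r$. If $Z=Z'$, then $d=4-r$, and $r\geq2$ by Lemma \ref{lem:Z}(1).

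\underline{Case 3.} The triples are $(Z,Z,\psi)$ and $(B,C,\phi)$ from $\mathcal C_2$. Then
$$d=\dim(Z\cap B)+\bigl(4-\dim(Z+C)\bigr)-r.$$
So $d\geq3$ would require $B\subseteq Z$, $C\subseteq Z$ and $r=0$. Two distinct members of a spread span $E$, so $B=C$. Then $r=0$ means that $\phi=\psi|_{B\times B}\in\mathcal R_B$, contrary to the choice of $\Phi_{B,B}$.

\underline{Case 4.} The triples are $(B,C,\phi)$ and $(B',C',\phi')$, both from $\mathcal C_2$. Then
$$d=\dim(B\cap B')+\dim(C\cap C')-r.$$
If they come from different spreads, then $B\neq B'$ and $C\neq C'$, so $d\leq2$. If they come from the same spread, then each of the two intersections has dimension $0$ or $2$. If both have dimension $2$, then $(B,C)=(B',C')$ and $r=2$.

\underline{Case 5.} One triple belongs to $\mathcal C_0$ and the other to $\mathcal C_3$ or $\mathcal C_2$. Then $d=1$ or $d=2$, respectively.

It remains to count. We have $|\mathcal C_4|=q^{12}-q^8$, $|\mathcal C_2|=q^2(q^2+1)^2(q^2+q+1)$ and $|\mathcal C_0|=1$. By Lemma \ref{lem:R}(3), $|\mathcal C_3|=q^5(q^3+q^2+q+1)$. The sum is $\Lambda_q(2)+q^7+q^6+q^5$.
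\end{proof}

Geometrically, the equations $\ell(x)=Q_b(x)$ define $q^2$ hyperbolic quadrics in $E\times E^\vee$. On each of them we remove $q^6$ generators of one family and insert $q^3(q^3+q^2+q+1)$ generators of the other family. Lemma \ref{lem:B} ensures that no codeword of $\mathcal C_2$ is lost in this exchange.

\begin{theorem}\label{thm:switch}
For every prime power $q$,
$$A_q(8,4,4)\geq q^{12}+q^2(q^2+1)^2(q^2+q+1)+q^5(q^2+q+1)+1.$$
In particular, $A_2(8,4,4)\geq5021$.
\end{theorem}

\begin{proof}
Apply Construction \ref{con:switch}.
\end{proof}

\begin{corollary}\label{cor:notopt}
Let $n=8$ or $n\geq12$. Then, for every prime power $q$,
$$A_q(n,4,4)\geq q^{3(n-8)}\bigl(\Lambda_q(2)+q^7+q^6+q^5\bigr)>\bar A_q(n,4,4).$$
\end{corollary}

\begin{proof}
For $n\geq12$, the linkage construction \cite{gt} gives $A_q(n,4,4)\geq q^{3(n-8)}A_q(8,4,4)$. Together with Theorem \ref{thm:switch}, this proves the first inequality. For $n=8$ the second inequality is Theorem \ref{thm:ES}. For $n\geq12$ it is checked in Appendix \ref{app:A}.
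\end{proof}

\section{Concluding remarks}

The main question left open is whether $\bar A_q(4\delta,2\delta,2\delta)=\Lambda_q(\delta)$ for $\delta\geq3$. For $q\geq3$ the two numbers differ by less than $3q^{\delta^2+\delta-1}$. By Theorem \ref{thm:limit}, a code attaining the bound cannot contain the parallel code.

For $q=2$ and $\delta\geq4$ we have not improved the exponent $(\lfloor\delta/2\rfloor+2)\delta$ of \cite{ckmp}. Larger binary $\delta$-codes would do so through Construction \ref{con:sumrank}. We also do not know whether $A_q(4\delta,2\delta,2\delta)>\bar A_q(4\delta,2\delta,2\delta)$ for some $\delta\geq3$.

\appendix

\section{Appendix}\label{app:A}

Euler's pentagonal number theorem gives $\prod_{i\geq1}(1-q^{-i})>1-q^{-1}-q^{-2}$. Hence, for $0\leq b\leq a$,
\begin{equation}\label{eq:gauss}
\gb{a}{b}<\frac{q^{b(a-b)}}{1-q^{-1}-q^{-2}}\leq4q^{b(a-b)}.
\end{equation}

\noindent{\bf Proof of Corollary \ref{cor:gap}}\ \ Let $q\geq3$ and $\delta\geq3$. By Theorem \ref{thm:main} and \eqref{eq:gauss},
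\begin{align*}
\Lambda_q(\delta)-\bar A_q(4\delta,2\delta,2\delta)&<(q^\delta+1)\gb{2\delta}{\delta}-q^{\delta(\delta+1)}
<q^{\delta(\delta+1)}\left(\frac{1+q^{-3}}{1-q^{-1}-q^{-2}}-1\right)\\
&=q^{\delta^2+\delta-1}\,\frac{1+q^{-1}+q^{-2}}{1-q^{-1}-q^{-2}}\leq\frac{13}{5}\,q^{\delta^2+\delta-1}.
\end{align*}
The same estimate shows that $\bar A_q(4\delta,2\delta,2\delta)-\lambda_q(\delta)$ lies between $q^{\delta(\delta+1)}$ and $(1+3q^{-1})q^{\delta(\delta+1)}$.

For $(q,\delta)=(2,3)$, the ratio is at least $16866252/16877657>0.99932$. In all other cases $q^{\delta(\delta+1)}\geq3^{12}$, and \eqref{eq:gauss} gives
$$\frac{\lambda_q(\delta)}{\Lambda_q(\delta)}>1-\frac{(q^\delta+1)\gb{2\delta}{\delta}}{q^{2\delta(\delta+1)}}>1-\frac{9}{2}\,q^{-\delta(\delta+1)}>0.99999.$$
\hfill$\Box$

\medskip

\noindent{\bf Completion of the proof of Corollary \ref{cor:notopt}}\ \ Let $m=n-4$ and
$$\mu=\frac{q^9(q^2+1)}{(q^2-1)(q-1)}.$$
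Then $(q^m+q^{m-2})\gb{m}{2}<q^{3m-12}\mu$. The Singleton bound of \cite{kk} and \eqref{eq:gauss} give $A_q(m,4,4)\leq\gb{m-1}{3}<4q^{3m-12}$. So by Theorem \ref{thm:ES},
$$\bar A_q(n,4,4)<q^{3(n-8)}(q^{12}+\mu+4).$$
On the other hand,
$$\Lambda_q(2)-q^{12}-1=\mu(1-q^{-3})(1-q^{-4})>\mu-\frac{q^5(q^2+1)}{(q-1)^2}\geq\mu-5q^5.$$
Since $q^7+q^6+q^5\geq7q^5$, we obtain $\Lambda_q(2)+q^7+q^6+q^5>q^{12}+\mu+2q^5>q^{12}+\mu+4$.
\hfill$\Box$

\section{Appendix}\label{app:B}

Table 1 compares some of the new bounds with earlier ones. The entries from Theorem \ref{thm:general} use $A_2(5,4,4)=1$, $A_2(6,4,4)=21$ and $A_2(7,4,4)\geq333$ (see \cite{k-inter,hkkw}). In the last two rows we quote the closed formulas of \cite{ckmp}, without the later refinements of their lower order terms.

\begin{center}
Table 1: Lower bounds for $A_q(n,2\delta,k)$\vskip2.5mm
{\small
\begin{tabular}{|c|r|l|r|l|}\hline
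$A_q(n,2\delta,k)$ & New bound & From & Earlier bound & From\\\hline
$A_2(8,4,4)$ & 5021 & Theorem \ref{thm:switch} & 4802 & \cite{k-survey}\\
$A_3(8,4,4)$ & 546301 & Theorem \ref{thm:switch} & 543142 & \cite{es13}\\
$A_2(9,4,4)$ & 37574 & Theorem \ref{thm:general} & 37265 & \cite{hkkw}\\
$A_2(10,4,4)$ & 303178 & Theorem \ref{thm:general} & 301213 & \cite{hkkw}\\
$A_2(11,4,4)$ & 2436194 & Theorem \ref{thm:general} & 2383085 & \cite{k-inter}\\
$A_2(12,4,4)$ & 20566016 & Corollary \ref{cor:notopt} & 19676797 & \cite{ckmp}\\
$A_2(12,6,6)$ & 16866252 & Theorem \ref{thm:main} & 16865672 & \cite{k-inter}\\
$A_3(12,6,6)$ & 282454741404 & Theorem \ref{thm:main} & 282454220858 & \cite{ckmp}\\
$A_3(16,8,8)$ & 12157665960536057684 & Theorem \ref{thm:main} & 12157665957090712005 & \cite{ckmp}\\\hline
\end{tabular}}
\end{center}

\end{document}
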